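\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Monotone transport and property (T)]{Monotone Transport between Random Measures and Kazhdan's Property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $c$-cyclically monotone couplings of two equivariant random measures on a Riemannian manifold with a cocompact group $G$ of isometries. The potential of such a coupling defines a cohomology class of the underlying action. We prove that, for all marginals, every class obeying a necessary growth bound is attained exactly once if and only if the action is strongly ergodic. The cost need not be finite. We deduce that equivariant monotone maps always exist and are unique if and only if $G$ has Kazhdan's property (T). The same condition decides whether local optimality implies optimality. For the Poisson process, uniqueness among factors is governed by $L^2$-cohomology: it holds on every irreducible symmetric space of non-compact type except the hyperbolic plane. Under a spectral gap the optimal map has exponential tails and is the limit of optimal maps on closed quotients.
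\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $(M,d,m)$ be a complete connected non-compact Riemannian manifold with distance $d$ and volume $m$. Let $G$ be a closed unimodular group of isometries with $M/G$ compact. The main examples are the deck group of an infinite regular cover of a closed manifold and the isometry group of a symmetric space. Let $G$ act on a standard probability space $(\Omega,\P)$ by measure preserving maps $\theta_g$. A random measure $\lambda$ on $M$ or on $M\times M$ is \emph{equivariant} if $\lambda^{\theta_g\omega}=g_*\lambda^\omega$. We call a pair $(\lambda,\mu)$ of equivariant random measures of unit intensity on $M$ \emph{admissible} if almost surely $\lambda\ll m$, $\supp\lambda=M$ and $\mu\ne0$. The cost function is
\[
c(x,y)=\vartheta(d(x,y)),\qquad \vartheta(r)=r^p/p,
\]
with a fixed $p>3/2$. The case of most interest is $p=2$.

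The \emph{mean cost} $\CC(q)$ of an equivariant coupling $q$ of $\lambda$ and $\mu$ is its expected cost per unit volume, and $q$ is \emph{optimal} if it minimizes $\CC$ among equivariant couplings. It is \emph{monotone}, or \emph{locally optimal}, if its support is almost surely $c$-cyclically monotone.

For finite measures, monotonicity characterizes optimality when the cost is finite. In $\R^n$ there is moreover exactly one monotone map even when the cost is infinite \cite{Mc95}. For random measures and discrete $G$, Huesmann \cite{Hu} proved that a finite optimal cost is attained by a unique coupling, and that this coupling is monotone. He also observed that the converse fails in $\R^n$, since a monotone map can be composed with a translation, and he identified this failure as the obstacle to a stability theory. We determine all monotone couplings for a large class of actions, and we find the exact condition on $G$ under which the classical theory survives.

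A random function $u$ on $M$ is \emph{stationary} if $u^{\theta_g\omega}(gx)=u^\omega(x)$. An equivariant monotone coupling $q$ has a Kantorovich potential $\varphi$. It is unique only up to an additive constant, so in general only its increments are stationary. Put
\[
H^1=\frac{\{\text{random continuous functions with stationary increments}\}}{\{\text{stationary continuous functions}\}+\{\text{random constants}\}} .
\]
This vector space embeds in the first real cohomology group of the action. We call $[q]:=[\varphi]\in H^1$ the \emph{class} of $q$. A class is \emph{tempered} if it contains a function $f$ such that almost surely $f\le c(\cdot,y)+a$ for some $y\in M$ and $a\in\R$. Every potential satisfies such a bound. Our first result says that there is no other restriction, precisely when the action is strongly ergodic, that is, when it has no non-trivial asymptotically invariant events.

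\begin{theorem}\label{thm:class}
For an ergodic action the following are equivalent.
\begin{itemize}
\item[(i)] The action is strongly ergodic.
\item[(ii)] Every admissible pair has an equivariant monotone coupling of class zero.
\item[(iii)] For every admissible pair, $q\mapsto[q]$ is a bijection from the equivariant monotone couplings onto the tempered classes.
\end{itemize}
Each of these couplings is induced by a map. The coupling $q_0$ of class zero is a factor of $(\lambda,\mu)$ and is optimal. If $\CC(q_0)<\infty$, it is the only optimal coupling.
\end{theorem}

In particular, under (i) the set of monotone couplings has a parametrization that does not depend on the marginals. The theorem turns questions about transport into questions about cohomology, and leads to the following characterization.

\begin{theorem}\label{thm:T}
The following are equivalent.
\begin{itemize}
\item[(i)] $G$ has Kazhdan's property (T).
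\item[(ii)] Over every ergodic action, every admissible pair has exactly one equivariant monotone coupling.
\item[(iii)] Over every ergodic action, every equivariant monotone coupling of an admissible pair that has finite mean cost is optimal.
\item[(iv)] Over every action, the only equivariant monotone coupling of $m$ with itself is the identity.
\end{itemize}
\end{theorem}

Now let $\mu$ be the Poisson process of intensity $m$. A monotone coupling of $m$ and $\mu$ allocates a cell of volume one to each point. It is a \emph{factor} if it is an equivariant function of $\mu$.

\begin{theorem}\label{thm:Poisson}
Let $G$ be non-amenable and $\mu$ the Poisson process.
\begin{itemize}
\item[(i)] If every harmonic function $h$ on $M$ with $\int|\nabla h|^2dm<\infty$ is constant, then the monotone factor allocations are in bijection with the continuous homomorphisms $G\to\R$. The optimal allocation corresponds to $0$.
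\item[(ii)] Otherwise there is, in addition to these, a continuum of monotone factor allocations. Their mean costs are finite and unbounded.
\end{itemize}
\end{theorem}

For discrete $G$ the hypothesis of (i) says that the first $L^2$-Betti number of $G$ vanishes \cite{BV,HoSo}.

\begin{corollary}\label{cor:sym}
Let $M$ be an irreducible symmetric space of non-compact type and $G$ the identity component of its isometry group. The optimal allocation to the Poisson process is
\begin{itemize}
\item[(i)] the only monotone factor allocation if and only if $M$ is not the hyperbolic plane;
\item[(ii)] the only equivariant monotone allocation, with additional randomness allowed, if and only if $M$ is neither a real nor a complex hyperbolic space.
\end{itemize}
\end{corollary}

The approximation by bounded regions in \cite{Hu} requires a F{\o}lner condition. On non-amenable spaces closed quotients can take the place of bounded regions.

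\begin{theorem}\label{thm:closed}
Let $G$ be non-amenable and let $\Gamma_n\subset G$ be discrete cocompact subgroups with $\inf\{d(x,\gamma x):x\in M,\ \gamma\in\Gamma_n\setminus\{id\}\}$ positive and tending to infinity. Assume that the actions on $G/\Gamma_n$ have a common spectral gap, which is automatic under (T). Let $V_n$ be the volume of $M_n=\Gamma_n\backslash M$. Let $\nu_n$ be $V_n$ times the empirical measure of $N_n$ independent uniform points of $M_n$, where $N_n/V_n\to1$. Then
\[
\frac1{V_n}\min\Big\{\int c\,dq:\ q\text{ couples $m$ and $\nu_n$ on }M_n\Big\}\ \longrightarrow\ \CC(q_0)\quad\text{in probability},
\]
where $q_0$ is the optimal allocation to the Poisson process on $M$. Lifted to $M$ and translated by a uniform element of $G/\Gamma_n$, the minimizers converge in law to $q_0$.
\end{theorem}

This follows from an exponential tail bound (Proposition~\ref{prop:tail}) and a general stability theorem (Theorem~\ref{thm:stab}). Example~\ref{ex} gives negative answers to two questions from \cite{Hu} about couplings that are not equivariant.

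Optimal transport between random measures began with Huesmann and Sturm \cite{HS}. For the Poisson process in $\R^n$, existence and uniqueness of monotone matchings are studied in \cite{HJW,HMO}. Invariant transports and allocations without a monotonicity requirement are constructed in \cite{LT,KM,HM}. Lyons and Nazarov \cite{LN} used the spectral gap to construct factor matchings on non-amenable graphs, and Spinka and Yakir \cite{SY} obtained such matchings with optimal tails for point processes. Lemma~\ref{lem:expand} below is a form of their expansion estimate.

The closest precursors of Theorem~\ref{thm:class} concern closed manifolds. There Delano\"e \cite{De} studied transport maps given by closed one-forms, and Warren \cite{Wa} showed that near a smooth solution they form a manifold whose dimension is the first Betti number; see also \cite{BB}. This corresponds to the case where $\Omega$ is a point and $H^1=\Hom(G,\R)$. On the ergodic side, the vanishing of real cocycles under (T) is classical \cite[Chapter~9]{Zi}, and the role of the first $L^2$-Betti number for Bernoulli cocycles was found by Peterson and Sinclair \cite{PS}. Other borrowed tools are credited where they are used.

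\subsection{Outline}
Section~\ref{s:setup} contains the set-up. In Section~\ref{s:pen} we solve a penalized problem, which has a solution for every action. Section~\ref{s:uniq} shows that a class contains at most one coupling. In Section~\ref{s:constr} we remove the penalization and prove Theorem~\ref{thm:class}. Section~\ref{s:harm} produces non-optimal monotone couplings from random harmonic functions. Theorems~\ref{thm:T} and~\ref{thm:Poisson} are proved in Section~\ref{s:rigid}, and Theorem~\ref{thm:closed} in Section~\ref{s:stab}.

\section{Set-up}\label{s:setup}

\subsection{The setting}
Fix $o\in M$ and write $B(x,r)$ for closed balls. The group $G$ acts properly and is compactly generated. By cocompactness, $B(o,n)$ can be covered by $e^{Cn}$ unit balls for $n\ge1$, and the interior estimate for harmonic functions $h$ holds with a uniform constant:
\begin{equation}\label{eq:interior}
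\sup_{B(x,1)}|\nabla h|^2\le\frac{C}{m(B(x,2))}\int_{B(x,2)}|\nabla h|^2\,dm .
\end{equation}
Choose a Haar measure and a smooth $\chi\ge0$, supported in a ball $B(o,r_0)$, with
\[
\int_G\chi(g^{-1}x)\,dg=1\quad\text{for all }x,\qquad\int\chi\,dm=1 .
\]

By Varadarajan's theorem \cite[Theorem~2.1.19]{Zi} we may assume that $\Omega$ is compact metric and the action is continuous. An \emph{extension} of $\Omega$ is another action with an equivariant measure preserving map to $\Omega$. For a random variable $X$ put $\pi(g)X=X\circ\theta_g^{-1}$. Equivariance and stationarity are required to hold almost surely for each fixed $g$. The $\sigma$-field on $\Omega$ is completed, so that infima over $M$ of jointly measurable functions are measurable. Spaces of measures carry the vague topology, and $C(M)$ the locally uniform one.

\subsection{Means}
For an equivariant $\nu$ on $M$ and a stationary $h$ put $\la h\ra_\nu=\EE\int\chi h\,d\nu$. We write $\la u>t\ra_\nu$ for the mean of the indicator of $\{u>t\}$. Unit intensity means $\la1\ra_\nu=1$.

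\begin{lemma}[mass transport principle]\label{lem:mtp}
\begin{itemize}
\item[(i)] If $q$ is equivariant on $M\times M$ and $h(x,y)\ge0$ is stationary, then $\EE\int\chi(x)h\,dq=\EE\int\chi(y)h\,dq$. We denote this number by $\la h\ra_q$.
\item[(ii)] If $h\ge0$ is any jointly measurable function on $\Omega\times M$, then $\bar h^\omega(x)=\int_Gh^{\theta_g^{-1}\omega}(g^{-1}x)\,dg$ is stationary and $\EE\int h\,d\nu=\la\bar h\ra_\nu$. In particular $\EE\int_Bh\,d\nu\le C_B\la h\ra_\nu$ for stationary $h\ge 0$ and bounded $B$.
\end{itemize}
\end{lemma}

\begin{proof}
By equivariance $\EE\int\chi(x)\chi(g^{-1}y)h\,dq=\EE\int\chi(gx)\chi(y)h\,dq$. Integrate over $g$ and use unimodularity. The same substitution gives (ii), with $C_B=\sup_x\int1_B(g^{-1}x)\,dg<\infty$.
\end{proof}

The mean cost is $\CC(q)=\la c\ra_q$. For discrete $G$ acting freely this is the functional of \cite{Hu}. If $q$ couples $\lambda$ and $\mu$, then $\la u(x)+v(y)\ra_q=\la u\ra_\lambda+\la v\ra_\mu$ for integrable stationary $u$ and $v$.

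\subsection{$c$-concave functions}
For $\psi:M\to[-\infty,\infty)$, $\psi\not\equiv-\infty$, put $\psi^c(x)=\inf_y[c(x,y)-\psi(y)]$. A function is \emph{$c$-concave} if it is real valued and of this form. Then $\varphi^{cc}=\varphi$, and we put $\partial^c\varphi=\{(x,y):\varphi(x)+\varphi^c(y)=c(x,y)\}$. The next lemma is close to results in \cite{Mc01,FG}.

\begin{lemma}\label{lem:conc}
Let $\varphi=\psi^c$.
\begin{itemize}
\item[(i)] Let $R\ge1$. Suppose that $\varphi\le K$ on $B(o,R)$ and that every ball of radius $1/2$ centred in $B(o,R+1)$ contains a point where $\varphi\ge-K$. Then there is $L=L(R,K)$ such that $\varphi$ is $L$-Lipschitz and bounded by $L$ on $B(o,R)$. Moreover $d(x,y)\le L$ whenever $x\in B(o,R)$ and $(x,y)\in\partial^c\varphi$.
\item[(ii)] If $\varphi$ is finite on a dense set, it is $c$-concave and locally Lipschitz. At each point $x$ of differentiability there is exactly one $y=T(x)$ with $(x,y)\in\partial^c\varphi$. It determines $\nabla\varphi(x)$, and every minimizing sequence for $\psi^c(x)$ converges to it. The map $T$ is continuous on the set of such $x$.
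\item[(iii)] A locally uniform limit $\varphi$ of $c$-concave functions $\varphi_n$ is $c$-concave, and limits of pairs in $\partial^c\varphi_n$ lie in $\partial^c\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x\in B(o,R)$, $c(x,y)-\psi(y)\le K+1$ and $D=d(x,y)\ge1$. Let $z$ be the point at distance one from $x$ on a minimizing geodesic to $y$. Choose $z'\in B(z,1/2)$ with $\varphi(z')\ge-K$. Then
\[
-K\le c(z',y)-\psi(y)\le\vartheta(D-\tfrac12)-\vartheta(D)+K+1 ,
\]
which bounds $D$ in terms of $K$. So on $B(o,R)$ the infimum may be restricted to a bounded set of $y$. This gives the Lipschitz bound and then the bound on $|\varphi|$. For the last claim take $\psi=\varphi^c$.

(ii) The hypothesis of (i) holds for every $R$. So minimizing sequences are bounded, and their limit points $y$ satisfy $(x,y)\in\partial^c\varphi$. For such a pair, $c(\cdot,y)$ touches $\varphi$ from above at $x$, up to a constant. The first variation formula gives $\nabla\varphi(x)=-\vartheta'(d(x,y))e$, where $e$ is the initial direction of any minimizing geodesic from $x$ to $y$. Hence $y$ and $\nabla\varphi(x)$ determine each other. Continuity of $T$ follows because $\partial^c\varphi$ is closed and locally bounded.

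(iii) The inequalities $\varphi_n(z)-\varphi_n(x)\le c(z,y)-c(x,y)$, $z\in M$, which characterize $\partial^c\varphi_n$, pass to the limit. By (i), every $x$ then belongs to a pair in $\partial^c\varphi$, so $\varphi=\varphi^{cc}$.
\end{proof}

\subsection{Potentials and their classes}
A \emph{potential} of $q$ is a $c$-concave $\varphi$ with $\supp q\subset\partial^c\varphi$.

\begin{lemma}\label{lem:pot}
An equivariant monotone coupling $q$ of an admissible pair has a potential $\varphi$, unique up to a constant, and $q=(id,T)_*\lambda$. The function $\varphi-\varphi(o)$ is measurable in $\omega$ and has stationary increments.
\end{lemma}

\begin{proof}
The Rockafellar--R\"uschendorf construction \cite[proof of Theorem~5.10]{Vi} gives $\varphi=\psi^c$, finite on the projection of $\supp q$, with $\varphi(x)+\varphi^c(y)=c(x,y)$ on $\supp q$. The projection is dense, so Lemma~\ref{lem:conc}(ii) applies. By Rademacher's theorem $q=(id,T)_*\lambda$.

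For a second potential $\varphi'$ we have $T=T'$ $\lambda$-a.e., hence on a dense set. By continuity $T=T'$ wherever both potentials are differentiable. Thus $\nabla\varphi=\nabla\varphi'$ $m$-a.e., and $\varphi-\varphi'$ is constant. The set of pairs $(\omega,\varphi)$ such that $\varphi$ is a potential of $q^\omega$ with $\varphi(o)=0$ is Borel, and its sections are single points. So it is the graph of a measurable map. Uniqueness gives stationarity of the increments.
\end{proof}

If $f$ has stationary increments, $b_f(g)=f(go)-f(o)$ is a \emph{cocycle}: $b_f(gh)=b_f(g)+\pi(g)b_f(h)$. For a random variable $X$, the function $f-f(o)+X$ is stationary if and only if $b_f(g)=\pi(g)X-X$ for all $g$. So $[f]=0$ exactly when $b_f$ is such a \emph{coboundary}.

\begin{lemma}\label{lem:rep}
Every tempered class contains a function $f$ for which $f^c$ is almost surely finite everywhere, and hence continuous.
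\end{lemma}

\begin{proof}
Let $f_0$ be a representative with $f_0\le c(\cdot,y_0)+a$. Put $a_0=0$. For $j\ge1$ choose $a_j\ge0$ such that the oscillation of $f_0$ on $B(o,2j)$ exceeds $a_j$ with probability at most $2^{-j}$. Define
\[
f(x)=\inf_{j\ge0}\Big[\min_{B(x,j)}f_0+a_j\Big].
\]
Almost surely, for all large $j$, the $j$-th term is at least $f_0(x)$ on $B(o,j)$. So the infimum is locally a finite minimum, and $f$ is continuous. The difference $f-f_0$ is stationary. If $j\ge d(y,y_0)$, the ball $B(x,j)$ contains a point within distance $d(x,y)$ of $y_0$. Hence $f\le c(\cdot,y)+a+a_j$, and $f^c(y)$ is finite.
\end{proof}

For such an $f$ we define the \emph{twisted cost}
\begin{equation}\label{eq:k}
k(x,y)=c(x,y)-f(x)-f^c(y).
\end{equation}
It is non-negative, continuous and stationary. For $f=0$ it equals $c$. We define $u^k(y)=\inf_x[k(x,y)-u(x)]$ and $v^k(x)=\inf_y[k(x,y)-v(y)]$. Thus $(f+u)^c=f^c+u^k$ and $(f^c+v)^c=f+v^k$.

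\subsection{Strong ergodicity and spectral gap}
The action is \emph{strongly ergodic} if for every $\delta>0$ there are a compact $Q\subset G$ and $\kappa>0$ with
\[
\sup_{g\in Q}\|\pi(g)1_A-1_A\|_2^2\ge\kappa\qquad\text{whenever }\delta\le\P(A)\le1-\delta .
\]
It has a \emph{spectral gap} $(Q,\kappa)$ if $\sup_{g\in Q}\|\pi(g)X-X\|_2^2\ge\kappa\operatorname{Var}X$ for all $X\in L^2(\Omega)$. A spectral gap implies strong ergodicity. If $G$ has (T), all ergodic actions have a common spectral gap.

\begin{lemma}\label{lem:expand}
Let $S$ be an equivariant random closed set with $\P(d(o,S)\le r_0)\ge\delta$, and put $P(r)=\P(d(o,S)>r)$. If the action is strongly ergodic, then $P(r)\to0$ as $r\to\infty$, uniformly over such $S$. If it has a spectral gap, then $P(r)\le Ce^{-ar}$ with $a,C>0$ depending only on $\delta,Q,\kappa$.
\end{lemma}

\begin{proof}
Let $D=\max_{g\in Q}d(o,go)$ and $A=\{d(o,S)>r\}$ with $r\ge r_0$. For $g\in Q$,
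\[
\|\pi(g)1_A-1_A\|_2^2=2\,\P\big(d(o,S)>r,\ d(go,S)\le r\big)\le2\big(P(r)-P(r+D)\big).
\]
In the first case, fix $\delta'\le\delta$ and the corresponding $Q,\kappa$. Then $P$ drops by $\kappa/2$ in each step of length $D$ until it is below $\delta'$. In the second case $P(r+D)\le(1-\kappa\delta/2)P(r)$.
\end{proof}

\subsection{Two compactness results}

\begin{lemma}\label{lem:tight}
Let $(\lambda_n,\mu_n)$ converge in law to an admissible pair. Let $\varphi_n$ be random $c$-concave functions such that, for every bounded $B$,
\[
\lim_{K\to\infty}\limsup_n\EE\big[\lambda_n(B\cap\{|\varphi_n|>K\})+\mu_n(B\cap\{|\varphi_n^c|>K\})\big]=0 .
\]
Then the laws of $\varphi_n$ are tight in $C(M)$. The random variables $\sup\{d(x,y):(x,y)\in\partial^c\varphi_n,\ x\in B(o,r_0)\}$ are also tight.
\end{lemma}

\begin{proof}
Fix $R$ and $\delta$, and a finite $1/4$-net of $B(o,R+1)$. There are $r,\eta>0$ such that for large $n$, with probability at least $1-\delta$, we have $\mu_n(B(o,r))>\eta$ and every ball of radius $1/4$ around a net point has $\lambda_n$-mass above $\eta$. Choose $K$ large. By Markov's inequality, with probability at least $1-2\delta$, each of the small balls contains a point where $\varphi_n\ge-K$, and $B(o,r)$ contains a point where $\varphi_n^c\ge-K$. The latter gives $\varphi_n\le\vartheta(R+r)+K$ on $B(o,R)$. Now apply Lemma~\ref{lem:conc}(i) and the Arzel\`a--Ascoli theorem.
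\end{proof}

\begin{lemma}\label{lem:limit}
Let $q_n$ be equivariant random measures with $c$-cyclically monotone supports, whose pairs of marginals converge in law. Assume
\begin{equation}\label{eq:noescape}
\lim_{L\to\infty}\limsup_n\,\la d>L\ra_{q_n}=0 .
\end{equation}
Then the laws of $q_n$ are tight. Every limit $q$ has an invariant law and a $c$-cyclically monotone support. Along the same subsequence, the marginals of $q_n$ converge jointly with $q_n$ to the marginals of $q$.
\end{lemma}

\begin{proof}
Tightness is inherited from the marginals. Invariance and monotonicity are closed conditions. Let $h\in C_c(M)$. By Lemma~\ref{lem:mtp}(ii) and \eqref{eq:noescape}, the integrals $\int h(x)\,dq_n$ and $\int h(y)\,dq_n$ are approximated in $L^1$, uniformly for large $n$, by inserting a continuous cut-off in $d(x,y)$. After the cut-off the integrands have compact support.
\end{proof}

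When all $q_n$ are defined on $\Omega$, we take limits of the joint laws of $(\omega,q_n)$. A limit is then an extension of $\Omega$. Since the law of $\omega$ is fixed, Lusin's theorem allows us to include in the convergence any measurable function of $\omega$ with values in a Polish space.

\section{The penalized problem}\label{s:pen}

In this section the action is arbitrary. Fix an admissible pair and a twisted cost \eqref{eq:k}. We relax the marginal constraints, as in unbalanced transport \cite{LMS}. The penalty is chosen so that the dual problem is bounded even if every coupling has infinite cost. For $\eps>0$ put
\[
w(t)=\frac2{1+e^t},\qquad F(t)=\int_0^tw(\eps s)\,ds .
\]
Then $F$ is increasing, concave, $2$-Lipschitz and bounded above. Also $F(t)\le t$ and $w(-t)=e^tw(t)$.

\begin{proposition}\label{prop:pen}
There is a stationary $u=u_\eps$ with the following properties, where $v=v_\eps=u^k$. The function $f+u$ is $c$-concave, $\la F(u)\ra_\lambda$ and $\la F(v)\ra_\mu$ are finite, and the map $T$ associated with $f+u$ pushes $w(\eps u)\lambda$ forward to $w(\eps v)\mu$.
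\end{proposition}

We write $q^\eps=(id,T)_*(w(\eps u)\lambda)$. It is equivariant, its support is $c$-cyclically monotone, and $u(x)+v(y)=k(x,y)$ holds $q^\eps$-a.e.

\begin{proof}
We maximize $J(u,v)=\la F(u)\ra_\lambda+\la F(v)\ra_\mu$ over jointly measurable stationary $u,v:M\to[-\infty,\infty)$ with $u(x)+v(y)\le k(x,y)$ for all $x,y$. The supremum is finite and at least $J(0,0)=0$.

(i) \emph{A maximizer exists.} Along a maximizing sequence, $F(u_n)$ and $F(v_n)$ are bounded in $L^1$ of the probability measures $\chi\lambda\P$ and $\chi\mu\P$. Koml\'os' theorem \cite{Ko} gives a subsequence along which the Ces\`aro means of both converge almost everywhere. Let $u$ and $v$ be the pointwise lower limits of the Ces\`aro means of $u_n$ and $v_n$. By concavity and Fatou's lemma, $J(u,v)\ge\sup J$. In particular $u>-\infty$ $\lambda$-a.e.\ and $v>-\infty$ $\mu$-a.e. The inequality $u(x)\le k(x,y)-v(y)$ passes to the limit, so neither function takes the value $+\infty$.

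Replace $u$ by $v^k$ and then $v$ by $u^k$. This does not decrease $J$, and afterwards $u=v^k$ and $v=u^k$. The function $f+u=(f^c+v)^c$ is finite on a dense set. By Lemma~\ref{lem:conc}(ii) it is $c$-concave.

(ii) \emph{First variation}, following Gangbo \cite{Ga}. Let $\eta$ be stationary, bounded and continuous, and put $u_t=(v+t\eta)^k$. Then $|u_t-u|\le|t|\,\|\eta\|_\infty$. Let $f+u$ be differentiable at $x$. Testing with $y=T(x)$ gives $u_t(x)\le u(x)-t\eta(Tx)$.

Conversely, choose $y_t$ attaining $u_t(x)$ up to an error $t^2$. Then $u_t(x)\ge u(x)-t\eta(y_t)-t^2$. As $t\to0$, the $y_t$ are minimizing for $u(x)$, so $y_t\to T(x)$. Hence $u_t(x)=u(x)-t\eta(Tx)+o(t)$. The function $J(u_t,v+t\eta)$ is maximal at $t=0$, and dominated convergence gives
\[
\la w(\eps u)\,\eta\circ T\ra_\lambda=\la w(\eps v)\,\eta\ra_\mu .
\]
By Lemma~\ref{lem:mtp}(i) the left side is $\la\eta\ra_{\mu'}$, where $\mu'=T_*(w(\eps u)\lambda)$. Take $\eta=\bar h$ with $h^\omega(y)=Z(\omega)h_0(y)$, $Z$ bounded and $h_0\in C_c(M)$. Lemma~\ref{lem:mtp}(ii) gives $\EE[Z\int h_0\,d\mu']=\EE[Z\int h_0\,w(\eps v)\,d\mu]$. Thus $\mu'=w(\eps v)\mu$.
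\end{proof}

\section{Uniqueness}\label{s:uniq}

The action is still arbitrary, and $(\lambda,\mu)$ is an admissible pair.

\begin{proposition}\label{prop:uniq}
Two equivariant monotone couplings of the same class coincide.
\end{proposition}

\begin{proof}
Choose potentials $\varphi,\varphi'$ of $q,q'$ such that $U=\varphi-\varphi'$ is stationary. Then $V=\varphi^c-\varphi'^c$ is finite $\mu$-a.e.\ and stationary. We have $U(x)+V(y)\ge0$ $q$-a.e.\ and $U(x)+V(y)\le0$ $q'$-a.e. The bounded function $\arctan U(x)+\arctan V(y)$ has the same sign as $U(x)+V(y)$, and it has the same mean under $q$ and $q'$. So it vanishes $q'$-a.e. Therefore $q'$ is concentrated on $\partial^c\varphi$, and $q'=(id,T)_*\lambda=q$.
\end{proof}

The next proof uses the truncation of Schachermayer and Teichmann \cite{ST}.

\begin{proposition}\label{prop:opt}
Let $k$ be as in \eqref{eq:k} and let $q$ be an equivariant monotone coupling of class $[f]$. Then $\la k\ra_q\le\la k\ra_{q'}$ for every equivariant coupling $q'$. If the two sides are equal and finite, then $q'=q$.
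\end{proposition}

\begin{proof}
Write the potential as $f+u$ with $u$ stationary, and let $v=u^k$. Let $\tau_n$ be truncation at $\pm n$ and put $\xi_n=\tau_n(u(x))+\tau_n(v(y))$. Then $\xi_n$ has the sign of $u(x)+v(y)$, and $|\xi_n|$ increases to $|u(x)+v(y)|$. Suppose $\la k\ra_{q'}<\infty$. Monotone convergence, applied to positive and negative parts, gives
\[
\la k\ra_q=\lim\la\xi_n\ra_q=\lim\la\xi_n\ra_{q'}=\la u(x)+v(y)\ra_{q'}\le\la k\ra_{q'} .
\]
In case of equality $q'$ is concentrated on $\partial^c(f+u)$.
\end{proof}

Uniqueness also removes additional randomness, as in the Yamada--Watanabe argument for stochastic differential equations.

\begin{lemma}\label{lem:descent}
Let $\lambda,\mu,f$ be defined on $\Omega$. Let $q$ be an equivariant monotone coupling on an extension, and suppose that it has class $[f]$ there. Then $q$ is defined on $\Omega$ and has class $[f]$ on $\Omega$.
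\end{lemma}

\begin{proof}
Write the potential as $\varphi=f+u$ with $u$ stationary. Take two copies of the extension that are conditionally independent given $\omega$. Their joint law is invariant, so by Proposition~\ref{prop:uniq} the two copies of $q$ agree. Hence $q$ and $\varphi_0=\varphi-\varphi(o)$ are functions of $\omega$.

Let $a(\omega)$ be the least median of $\varphi(o)$ given $\omega$. Then $\varphi_0(x)-f(x)+a$ is the least median of $u(x)$ given $\omega$. It is therefore a stationary function on $\Omega$.
\end{proof}

\section{Construction}\label{s:constr}

\subsection{Removing the penalization}

\begin{proposition}\label{prop:exist}
If the action is strongly ergodic, every admissible pair has an equivariant monotone coupling in every tempered class.
\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{lem:rep}, and $u=u_\eps$, $v=v_\eps$ from Proposition~\ref{prop:pen}. The main point is that these functions are tight after subtracting one number. Fix $\delta<1/6$.

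(i) \emph{There is $K=K(\delta)$ such that, for all $\eps$ and $t$,}
\begin{equation}\label{eq:upper}
\la u\ge t\ra_\lambda\ge\delta\quad\Longrightarrow\quad\la v>K-t\ra_\mu\le\delta .
\end{equation}
Let $S=\{u\ge t\}$. We have $\delta\le\EE[\lambda(\chi);d(o,S)\le r_0]$, and $\lambda(\chi)$ is integrable. So $\P(d(o,S)\le r_0)$ is bounded below in terms of $\delta$. By Lemma~\ref{lem:expand}, we can choose $r$ and then $K$, independently of $\eps$ and $t$, such that the event
\[
A=\{d(o,S)\le r\}\cap\{k\le K\text{ on }B(o,r)\times B(o,r_0)\}
\]
satisfies $\EE[\mu(\chi);\Omega\setminus A]\le\delta$. On $A$ we have $v=u^k\le K-t$ on $\supp\chi$. This proves \eqref{eq:upper}.

(ii) \emph{Mass balance.} Since $u(x)+v(y)=k\ge0$ $q^\eps$-a.e., $q^\eps$ transports $\{u\le t\}$ into $\{v\ge-t\}$. As $w$ is decreasing, $w(\eps t)\la u\le t\ra_\lambda\le w(-\eps t)\la v\ge-t\ra_\mu$. Together with the symmetric statement this gives
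\begin{equation}\label{eq:balance}
\la u\le t\ra_\lambda\le e^{\eps t}\la v\ge-t\ra_\mu,\qquad\la v\le t\ra_\mu\le e^{\eps t}\la u\ge-t\ra_\lambda .
\end{equation}
The same holds with strict inequalities inside the brackets.

(iii) \emph{Tightness.} Let $a=\sup\{t:\la u\ge t\ra_\lambda\ge\delta\}$ and $b=K-a$. Then $\la u>a\ra_\lambda\le\delta$, and $\la v>b\ra_\mu\le\delta$ by \eqref{eq:upper}. By \eqref{eq:balance}, both $e^{\eps a}$ and $e^{\eps b}$ are at least $1-\delta$. Hence $|\eps a|\le\eps K+2\delta$. Using \eqref{eq:balance} again,
\[
\la u<-b\ra_\lambda\le e^{-\eps b}\delta\le2\delta,\qquad\la v<-a\ra_\mu\le e^{-\eps a}\delta\le2\delta .
\]
So $u\in[a-K,a]$ and $v\in[-a,K-a]$, each outside a set of mean mass $3\delta$. Let $a_\eps$ be a median of $u$ under $\chi\lambda\P$. It lies in $[a-K,a]$, and thus
\[
\la|u_\eps-a_\eps|>K\ra_\lambda\le3\delta,\qquad\la|v_\eps+a_\eps|>K\ra_\mu\le3\delta .
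\]
Letting $\eps\to0$ and then $\delta\to0$, we also see that $\eps u_\eps\to0$ and $\eps v_\eps\to0$ in measure.

(iv) \emph{The limit.} Let $\eps\to0$ along a sequence. By (iii), the marginals of $q^\eps$ converge to $\lambda$ and $\mu$ in probability. By (iii) and Lemma~\ref{lem:mtp}(ii), Lemma~\ref{lem:tight} applies to $\varphi_\eps=f+u_\eps-a_\eps$, whose transform is $f^c+v_\eps+a_\eps$. The first marginal of $q^\eps$ is at most $2\lambda$, so \eqref{eq:noescape} follows.

Take a limit in law of $(\omega,u_\eps-a_\eps,q^\eps)$. It is an extension of $\Omega$ carrying a stationary $u$ and an equivariant $q$. By Lemmas~\ref{lem:limit} and~\ref{lem:conc}(iii), $q$ couples $\lambda$ and $\mu$ and has the potential $f+u$. Lemma~\ref{lem:descent} completes the proof.
\end{proof}

\subsection{Necessity of strong ergodicity}
The closed graph argument below is modelled on Schmidt's work on coboundaries and asymptotically invariant sets \cite{Sch}.

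\begin{proposition}\label{prop:nec}
Suppose that the action is ergodic and that every admissible pair has an equivariant monotone coupling of class zero. Then the action is strongly ergodic.
\end{proposition}

\begin{proof}
Consider the Banach space of functions $f$ with stationary increments and $f(o)=0$, with norm $\operatorname{ess\,sup}\Lip(f)$. Let $E$ be the closure of its elements of the form $h-h(o)$, with $h$ bounded and stationary.

(i) \emph{Every $f\in E$ has class zero.} Put $\varphi=f^c$. Since $f$ is uniformly Lipschitz, $\varphi+f$ is bounded. So is $\varphi^c-f$, because $f\le\varphi^c\le-\varphi$. Both are stationary. On $\partial^c\varphi$ we have $c(x,y)\le\varphi(x)-\varphi(y)$, so $d$ is bounded there.

Let $q=(id,T)_*m$ and $\mu=T_*m$. The pair $(m,\mu)$ is admissible. We have
\[
c(x,y)\ge(\varphi+f)(x)+(\varphi^c-f)(y)+f(y)-f(x),
\]
with equality $q$-a.e. Let $q'$ be an equivariant coupling of finite mean cost and let $h$ be bounded and stationary. Then $\la f(y)-f(x)\ra_{q'}$ differs from $\la h\ra_\mu-\la h\ra_m$ by at most $\operatorname{ess\,sup}\Lip(f-h)\,\la d\ra_{q'}$. Since $f\in E$, it does not depend on $q'$. So $q$ is optimal. By Proposition~\ref{prop:opt} it is the coupling of class zero, and $[f]=-[\varphi]=0$.

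(ii) Thus each $f\in E$ has a random variable $X$ with $f+X$ stationary. By ergodicity $X$ is unique up to a real number. The linear map $E\to L^0(\Omega)/\R$, $f\mapsto X$, has a closed graph, so it is continuous. Consequently, if $h_n$ are bounded and stationary with $\operatorname{ess\,sup}\Lip(h_n)\to0$, there are numbers $t_n$ with $h_n(o)-t_n\to0$ in probability.

(iii) Suppose the action is not strongly ergodic. Then there are events $A_n$ with $\delta\le\P(A_n)\le1-\delta$ and $\|\pi(g)1_{A_n}-1_{A_n}\|_2\to0$ locally uniformly in $g$. The function $a_n(x)=\int\chi(g^{-1}x)\,\pi(g)1_{A_n}\,dg$ is stationary with values in $[0,1]$. If $R_n\to\infty$ slowly enough, $\sup_{B(o,R_n)}|a_n-1_{A_n}|\to0$ in probability. Put $h_n(x)=\inf_y[a_n(y)+d(x,y)/R_n]$. Then $\Lip(h_n)\le1/R_n$ and $h_n(o)-1_{A_n}\to0$ in probability. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
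Propositions~\ref{prop:uniq} and~\ref{prop:exist} show that (i) implies (iii). The zero class is tempered, so (iii) implies (ii). Proposition~\ref{prop:nec} closes the cycle. The remaining claims follow from Lemma~\ref{lem:pot}, from Proposition~\ref{prop:opt} with $f=0$, and from Lemma~\ref{lem:descent} applied to $\Omega$ as an extension of the law of $(\lambda,\mu)$.
\end{proof}

\subsection{Tails}

\begin{proposition}\label{prop:tail}
Suppose the action has a spectral gap $(Q,\kappa)$ and $\EE[\lambda(\chi)^2+\mu(\chi)^2]\le A$. Then $\la d>r\ra_{q_0}\le Ce^{-ar}$, with $a,C>0$ depending only on $Q,\kappa,A$. In particular $\CC(q_0)<\infty$.
\end{proposition}

\begin{proof}
Let $u$ be the stationary potential, normalized to have median zero under $\chi\lambda\P$, and let $v=u^c$. Put $S=\{u\ge0\}$ and $S'=\{v\ge0\}$. Since $u(x)+v(y)\ge0$ $q_0$-a.e., we have $\la v\ge0\ra_\mu\ge\la u\le0\ra_\lambda\ge1/2$. By Cauchy--Schwarz, each of $S$ and $S'$ meets $B(o,r_0)$ with probability at least $1/(4A)$. The inequality $u(x)+v(y)\le c(x,y)$ gives
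\begin{equation}\label{eq:uv}
u(x)\le\vartheta(d(x,S')),\qquad v(y)\le\vartheta(d(y,S)).
\end{equation}
Hence $d(x,y)\le d(x,S')+d(y,S)$ $q_0$-a.e. Apply Lemma~\ref{lem:expand} and Cauchy--Schwarz once more.
\end{proof}

\section{Harmonic functions and non-optimal couplings}\label{s:harm}

\subsection{Square integrable cocycles}

\begin{lemma}\label{lem:L2}
Suppose the action has a spectral gap and $[f]$ is tempered. Then $b_f$ differs by a coboundary from a continuous cocycle $b:G\to L^2(\Omega)$.
\end{lemma}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:rep}. Choose $K$ such that the equivariant closed set $S=\{f+f^c\ge-K\}$ contains $o$ with positive probability. For $y,y'\in S$ we have $|f(y)-f(y')|\le c(y,y')+K$. Let $\tilde f(x)$ be the minimum of $f$ over the points of $S$ nearest to $x$. Then $\tilde f-f$ is stationary, so $b(g)=\tilde f(go)-\tilde f(o)$ is a cocycle that differs from $b_f$ by a coboundary. Moreover
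\[
|b(g)|\le K+\vartheta\big(d(o,S)+d(o,go)+d(go,S)\big).
\]
By Lemma~\ref{lem:expand}, $b$ is locally bounded in $L^2(\Omega)$. For $\zeta\in C_c(G)$ with integral one, $b(g)=\int b(h)\zeta(g^{-1}h)\,dh-\pi(g)\int b(h)\zeta(h)\,dh$. This shows continuity.
\end{proof}

The following lemma is the linear case of the constructions of Mok \cite{Mok} and Korevaar and Schoen \cite{KS}.

\begin{lemma}\label{lem:hodge}
Let $\sigma$ be a continuous orthogonal representation of $G$ on a separable Hilbert space $\mathcal K$, and let $b$ be a continuous cocycle. There are a cocycle $b'$ and a harmonic map $\Psi:M\to\mathcal K$ with $\Psi(gx)=\sigma(g)\Psi(x)+b'(g)$. If $\Psi$ is constant, then $b$ is a locally uniform limit of coboundaries $g\mapsto\sigma(g)\xi-\xi$ with $\xi\in\mathcal K$.
\end{lemma}

\begin{proof}
The smooth maps with $\Psi(gx)=\sigma(g)\Psi(x)+b(g)$ form an affine space. It contains $x\mapsto\int\chi(g^{-1}x)b(g)\,dg$. Let $\Psi_n$ be a minimizing sequence for $\int\chi|d\Psi|^2dm$ in this space. By the parallelogram law and the invariance of $|d(\Psi_n-\Psi_l)|$, the differentials are Cauchy in $L^2_{loc}$. Let $\xi_n$ be the average of $\Psi_n$ over $B(o,1)$. By Poincar\'e's inequality, $\Psi_n-\xi_n$ converges in $W^{1,2}_{loc}$ to a map $\Psi$.

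The cocycle $b(g)+\sigma(g)\xi_n-\xi_n$ is the average over $x\in B(o,1)$ of $(\Psi_n-\xi_n)(gx)-\sigma(g)(\Psi_n-\xi_n)(x)$. So it converges locally uniformly to a cocycle $b'$ for which $\Psi$ is equivariant. If $\Psi$ is constant, $b'$ is a coboundary.

For $\eta\in C_c^\infty(M;\mathcal K)$, the map $U(x)=\int\sigma(g)\eta(g^{-1}x)\,dg$ is an allowed variation. Hence $0=\int\chi\,d\Psi\cdot dU\,dm=\int d\Psi\cdot d\eta\,dm$. So $\Psi$ is weakly harmonic, and therefore smooth and harmonic.
\end{proof}

\subsection{Harmonic fields}

\begin{definition}
A \emph{harmonic field} is a random harmonic function $f$ with stationary increments that is not almost surely constant and satisfies $\sup_x\EE\exp(a|\nabla f(x)|^2)<\infty$ for some $a>0$.
\end{definition}

For $s>0$ define the stationary function
\[
W_s(y)=\sup_x\big[s|f(x)-f(y)|-c(x,y)\big]\ge0 .
\]
The next lemma is the only place where we need $p>3/2$ rather than $p>1$.

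\begin{lemma}\label{lem:growth}
For a harmonic field, $Y=\sup_x|\nabla f(x)|(1+d(o,x))^{-1/2}$ has finite moments of all orders. So does $\sup_BW_s$ for every bounded $B$ and every $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:interior} and Jensen's inequality, $\sup_{B(x,1)}|\nabla f|^2$ has an exponential moment, uniformly in $x$. A union bound gives $\P(\sup_{B(o,n)}|\nabla f|^2>tn)\le Ce^{Cn-a'tn}$ for some $a'>0$. Summing over $n\ge1$ shows that $Y^2$ has an exponential tail. For $y\in B$ and $r=d(x,y)$ we have $|f(x)-f(y)|\le C_BYr(1+r)^{1/2}$. Hence $W_s(y)\le C_{B,s}(1+Y)^{p/(p-3/2)}$.
\end{proof}

\begin{proposition}\label{prop:many}
Let $f$ be a harmonic field. Let $(m,\mu)$ be admissible, with an equivariant coupling $q_*$ of finite mean cost and with $\la W_s\ra_\mu<\infty$ for all $s$. Then for each $s>0$ there is, on an extension, an equivariant monotone coupling $q_s$ with $\CC(q_s)<\infty$, and $\CC(q_s)\to\infty$ as $s\to\infty$. If the action is strongly ergodic, $q_s$ can be taken to be the coupling of class $s[f]$ on $\Omega$.
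\end{proposition}

\begin{proof}
By Lemma~\ref{lem:growth}, $(sf)^c$ is finite. The twisted cost of $sf$ is
\[
k_s(x,y)=c(x,y)-s(f(x)-f(y))+z_s(y),\qquad z_s=-sf-(sf)^c\in[0,W_s].
\]
It satisfies $c\le2k_s+W_{2s}(y)$. Let $\mathcal Q$ be the set of equivariant couplings on $\Omega$ of finite mean cost. For any coupling $q$ of finite mean cost, the \emph{flux} $\mathfrak F(q)=\la f(x)-f(y)\ra_q$ is defined, and
\begin{equation}\label{eq:flux}
|\mathfrak F(q)|\le\CC(q)+\la W_1\ra_\mu .
\end{equation}
In particular $I_s=\inf_{q\in\mathcal Q}\la k_s\ra_q$ is finite.

(i) \emph{There is a monotone $q_s$ with $\la k_s\ra_{q_s}\le I_s$.} In the strongly ergodic case use Propositions~\ref{prop:exist} and~\ref{prop:opt}. In general, solve the penalized problem for $k_s$. Since $F(t)\le t$, we have $J(u_\eps,v_\eps)\le I_s$.

Write $F(t)=tw(\eps t)+\eps^{-1}\varrho(\eps t)$, where $\varrho(t)=\int_0^t(w(r)-w(t))\,dr$. The function $\varrho$ is bounded, vanishes only at $0$, and increases as $t$ moves away from $0$. Since $u_\eps(x)+v_\eps(y)=k_s$ $q^\eps$-a.e.,
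\[
\la k_s\ra_{q^\eps}+\eps^{-1}\big(\la\varrho(\eps u_\eps)\ra_m+\la\varrho(\eps v_\eps)\ra_\mu\big)=J(u_\eps,v_\eps)\le I_s .
\]
Hence $\eps u_\eps$ and $\eps v_\eps$ tend to zero in measure. Also $\la c\ra_{q^\eps}\le2I_s+2\la W_{2s}\ra_\mu$, which gives \eqref{eq:noescape}. Let $q_s$ be a limit from Lemma~\ref{lem:limit}. By lower semicontinuity $\la k_s\ra_{q_s}\le I_s$. In both cases $\CC(q_s)<\infty$.

(ii) \emph{The flux is unbounded on $\mathcal Q$.} Let $\Phi_t$ be the flow of $\nabla f$. It is equivariant, it exists for all times by Lemma~\ref{lem:growth}, and it preserves $m$ because $f$ is harmonic. By Lemma~\ref{lem:mtp}(i), $\la h\circ\Phi_t\ra_m=\la h\ra_m$ for stationary $h\ge0$. Therefore
\[
\la d(x,\Phi_tx)^p\ra_m\le t^p\la|\nabla f|^p\ra_m<\infty,\qquad\la f\circ\Phi_t-f\ra_m=t\la|\nabla f|^2\ra_m .
\]
So $(\Phi_t\times id)_*q_*$ belongs to $\mathcal Q$, and its flux is $\mathfrak F(q_*)+t\la|\nabla f|^2\ra_m$. This tends to infinity with $t$.

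(iii) For $q\in\mathcal Q$, step (i) gives $\CC(q_s)-s\mathfrak F(q_s)\le\CC(q)-s\mathfrak F(q)$. Hence $\mathfrak F(q_s)\ge\mathfrak F(q)-\CC(q)/s$. By (ii), $\mathfrak F(q_s)\to\infty$ as $s\to\infty$. Now use \eqref{eq:flux}.
\end{proof}

\section{Kazhdan groups and the Poisson process}\label{s:rigid}

\subsection{Property (T)}
We use two theorems about cocycles in orthogonal representations. If $G$ has (T), every continuous cocycle is a coboundary (Delorme, see \cite[Theorem~2.12.4]{BHV}). If $G$ is compactly generated, second countable and fails (T), some continuous cocycle is not a locally uniform limit of coboundaries (Shalom \cite{Sh}, see \cite[Theorem~3.2.1]{BHV}).

\begin{proposition}\label{prop:nonT}
Suppose $G$ does not have (T). If an admissible pair $(m,\mu)$ has an equivariant coupling of finite mean cost, then on extensions it has equivariant monotone couplings of arbitrarily large finite mean cost.
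\end{proposition}

\begin{proof}
Shalom's theorem and Lemma~\ref{lem:hodge} give a non-constant equivariant harmonic map $\Psi:M\to\mathcal K$. Let $(e_j)$ be an orthonormal basis and $(\xi_j)$ independent standard Gaussian variables, independent of $\omega$. Put
\[
f(x)=\sum_j\xi_j\,\big(\Psi(x)-\Psi(o)\big)\cdot e_j .
\]
By \eqref{eq:interior} the series converges in mean square in $C^1$ on bounded sets, so $f$ is harmonic. The variance of $f(x)-f(y)$ is $|\Psi(x)-\Psi(y)|^2$, which is $G$-invariant. So the law of $f$ is invariant under $f\mapsto f(g^{-1}\cdot)-f(g^{-1}o)$. The gradient is Gaussian with bounded variance.

Thus $f$ is a harmonic field on the product of $\Omega$ with this Gaussian space. By independence and Lemma~\ref{lem:growth}, $\la W_s\ra_\mu<\infty$. Apply Proposition~\ref{prop:many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Assume (T). Every ergodic action has a spectral gap. By Lemma~\ref{lem:L2} and Delorme's theorem, zero is the only tempered class. Theorem~\ref{thm:class} gives (ii) and (iii). For (iv), apply (ii) to the ergodic components of the law of the coupling.

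If (T) fails, Proposition~\ref{prop:nonT} with $\mu=m$ gives a monotone coupling of $m$ with itself of finite positive mean cost. Some ergodic component of its law also has finite positive mean cost. The identity is monotone and has cost zero, so (ii), (iii) and (iv) all fail.
\end{proof}

\subsection{The Poisson process}
Let $G$ be non-amenable and let $\Omega$ be the space of Poisson configurations. The Wiener--It\^o expansion \cite[Chapter~18]{LP} identifies the space $L^2_0(\Omega)$ of centred variables equivariantly with $\bigoplus_{n\ge1}L^2_{sym}(M^n)$. The map sending $X\in L^2(M^n)$ to
\[
g\mapsto\chi(y_1)^{1/2}X(gy_1,\dots,gy_n)
\]
embeds $L^2(M^n)$ isometrically in a multiple of the regular representation. Such a representation has no almost invariant vectors \cite[Theorem~G.3.2]{BHV}. So the action has a spectral gap. Theorem~\ref{thm:class} applies, and $\CC(q_0)<\infty$ by Proposition~\ref{prop:tail}.

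For a continuous homomorphism $\beta:G\to\R$ put $f_\beta(x)=\int\chi(g^{-1}x)\beta(g)\,dg$. This function has cocycle $\beta$. It is Lipschitz, so its class is tempered. An integrable coboundary $\pi(g)X-X$ has mean zero, as one sees by truncating $X$. Hence $\beta\mapsto[f_\beta]$ is injective.

\begin{proof}[Proof of Theorem~\ref{thm:Poisson}(i)]
We show that every tempered class is some $[f_\beta]$. Let $b$ be its cocycle from Lemma~\ref{lem:L2}. Then $\beta=\EE b$ is a continuous homomorphism, and $b-\beta$ is a cocycle in $L^2_0(\Omega)$. Let $\Psi=(\Psi_n)_{n\ge1}$ be the harmonic map of Lemma~\ref{lem:hodge} for $b-\beta$, where $\Psi_n:M\to L^2_{sym}(M^n)$. The function
\[
e_n(x,y_1)=\int|\nabla_x\Psi_n(x;y_1,\dots,y_n)|^2\,m(dy_2)\cdots m(dy_n)
\]
defines a $G$-invariant measure on $M\times M$. By the mass transport principle,
\[
\iint\chi(y_1)\,e_n\,dm\,dm=\iint\chi(x)\,e_n\,dm\,dm=\int\chi|d\Psi_n|^2dm<\infty .
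\]
The left side is the total energy of the harmonic map $x\mapsto\chi(y_1)^{1/2}\Psi_n(x)\in L^2(M^n)$. Its coordinates are harmonic functions of finite energy, hence constant. So all three integrals vanish, and $\Psi$ is constant.

Therefore $b-\beta$ is a locally uniform limit of coboundaries $\pi(g)X_j-X_j$ with $X_j\in L^2_0(\Omega)$. By the spectral gap $(X_j)$ is Cauchy, so $b-\beta$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Poisson}(ii)]
Let $h$ be harmonic of finite energy, with $h(x_*)>h(y_*)$ for two points $x_*,y_*$. We build a harmonic field on $\Omega$ by superposing translates of $h$ with random coefficients. Choose a neighbourhood $U$ of the identity such that $h(g^{-1}x_*)>h(g^{-1}y_*)$ for $g\in U$.

(a) \emph{The coefficients.} Choose $x_1,\dots,x_N\in M$, $N\ge3$, with distinct mutual distances, such that only the identity fixes them all. It suffices to include $o$ and points $\exp_o(v)$ for short vectors $v$ spanning $T_oM$. For small $\rho$ let $A_i=B(x_i,\rho)$ and
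\[
Z=\prod_i\big(1_{\{\mu(A_i)=0\}}-e^{-m(A_i)}\big),\qquad Z_g=\pi(g)Z,\qquad\gamma(g)=\EE[ZZ_g].
\]
Then $Z$ is bounded and centred. If some $gA_i$ misses all the $A_j$, then $\gamma(g)=0$ by independence.

Otherwise each $gx_i$ is within $2\rho$ of some $x_j$. For small $\rho$, the distinct distances force $j=i$, and properness forces $g\in U$. The sets $A_i\cup gA_i$ are then disjoint, so $\gamma(g)$ is a product of covariances of void events, and these are non-negative. Thus $\gamma$ is continuous, non-negative, zero outside $U$, and positive at the identity.

(b) \emph{A concentration bound.} For compactly supported $\alpha\in L^2(G)$,
\begin{equation}\label{eq:hoeff}
\EE\exp\Big(\int Z_g\alpha(g)\,dg\Big)\le\exp\big(C\|\alpha\|_2^2\big).
\end{equation}
To see this, take a maximal $1$-separated subset $\{z_j\}$ of $Go$, and partition $G$ into sets $G_j$ according to the point $z_j$ nearest to $go$. The $G_j$ have bounded Haar measure. The variable $\int_{G_j}Z_g\alpha(g)\,dg$ is centred, is bounded by $C\|\alpha1_{G_j}\|_2$, and depends only on $\mu$ in a ball of fixed radius around $z_j$. These variables split into boundedly many independent families. Hoeffding's lemma and H\"older's inequality give \eqref{eq:hoeff}.

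(c) \emph{The field.} Put
\[
f(x)=\int_GZ_g\big(h(g^{-1}x)-h(g^{-1}o)\big)\,dg ,
\]
understood as a limit over compact subsets of $G$. By \eqref{eq:interior}, $\int_G|\nabla h|^2(g^{-1}x)\,dg\le C\int|\nabla h|^2dm$ uniformly in $x$. By \eqref{eq:hoeff} and \eqref{eq:interior}, the limit exists in mean square in $C^1$ on bounded sets, it does not depend on the exhaustion, and $\nabla f(x)$ is uniformly subgaussian. The function $f$ is harmonic. Its increments are centred, and they are stationary by left invariance of Haar measure. It is not constant, because
\[
\EE\big[Z\,(f(x_*)-f(y_*))\big]=\int\gamma(g)\big(h(g^{-1}x_*)-h(g^{-1}y_*)\big)\,dg>0 .
\]

(d) So $f$ is a harmonic field on $\Omega$, and $\la W_s\ra_\mu<\infty$ by Lemma~\ref{lem:growth} and Cauchy--Schwarz. By Proposition~\ref{prop:many}, the factor allocations of class $s[f]$, $s>0$, have finite and unbounded mean costs. In particular $[f]\ne0$, so these classes are distinct. If $s[f]=[f_\beta]$, taking means of cocycles gives $\beta=0$, which is impossible.
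\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Here $G$ is a non-compact simple Lie group. It is unimodular and non-amenable, and $\Hom(G,\R)=0$. If $h$ is harmonic of finite energy, $dh$ is a square integrable harmonic form. By Borel \cite{Bo}, non-zero forms of this kind occur only in degree $\frac12\dim M$. So $h$ is constant unless $M$ is the hyperbolic plane. There the Euclidean coordinates of the disc model are harmonic and have finite energy. Theorem~\ref{thm:Poisson} gives (i).

The group $G$ has (T) unless $M$ is a real or complex hyperbolic space \cite[Section~3.5]{BHV}. Under (T), consider the joint law of $\mu$ and an equivariant monotone allocation. Almost every ergodic component has the Poisson law as its marginal, so Theorem~\ref{thm:T} identifies the allocation with the factor $q_0$. Without (T), apply Proposition~\ref{prop:nonT}.
\end{proof}

\section{Stability}\label{s:stab}

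\begin{theorem}\label{thm:stab}
Let $(\lambda_n,\mu_n)$ be admissible pairs over actions with a common spectral gap, and let $q_n$ be their optimal couplings. Suppose that $\sup_n\EE[\lambda_n(\chi)^2+\mu_n(\chi)^2]<\infty$ and that $(\lambda_n,\mu_n)$ converges in law to an admissible pair $(\lambda,\mu)$. Then $(\lambda,\mu)$ has a unique optimal coupling $q$, the triples $(\lambda_n,\mu_n,q_n)$ converge in law to $(\lambda,\mu,q)$, and $\CC(q_n)\to\CC(q)$.
\end{theorem}

\begin{proof}
Normalize the stationary potentials $u_n$ and $v_n=u_n^c$ as in Proposition~\ref{prop:tail}. By \eqref{eq:uv}, their upper tails are small uniformly in $n$. So are their lower tails, because $\la u_n<-t\ra_{\lambda_n}\le\la v_n>t\ra_{\mu_n}$ and $\la v_n<-t\ra_{\mu_n}\le\la u_n>t\ra_{\lambda_n}$. Thus Lemmas~\ref{lem:tight} and~\ref{lem:limit} apply.

By Lemma~\ref{lem:conc}(iii), every limit in law of $(\lambda_n,\mu_n,u_n,q_n)$ consists of a coupling $q$ of $\lambda$ and $\mu$ and a stationary potential for it. By Lemma~\ref{lem:descent} and Proposition~\ref{prop:uniq}, $q$ is a function of $(\lambda,\mu)$ that does not depend on the subsequence. The mean costs converge to a finite limit $\CC(q)$ by the uniform tail bound of Proposition~\ref{prop:tail} and the uniform integrability of $\lambda_n(\chi)$. By Proposition~\ref{prop:opt}, $q$ is the unique optimal coupling.
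\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Fix the sample and let $\tilde\nu_n$ be the lift of $\nu_n$ to $M$. On $G/\Gamma_n$ with its invariant probability measure, $\mu_n^{g\Gamma_n}=g_*\tilde\nu_n$ is equivariant with unit intensity. A Kantorovich potential on $M_n$ lifts to a $\Gamma_n$-periodic $c$-concave function on $M$. Its map covers the optimal map of $M_n$ and moves points by the same distance. So the translates of the lifted minimizer form the coupling of class zero of $(m,\mu_n)$, and its mean cost is the minimum on $M_n$ divided by $V_n$.

For large $n$, all translates of a given bounded set embed in $M_n$. Hence, averaged over the sample, $\mu_n$ converges in law to the Poisson process and $\mu_n(\chi)$ is bounded in $L^2$. For $0\le h\in C_c(M)$, moving one sample point changes the average of $e^{-\mu_n(h)}$ over $G/\Gamma_n$ by $O(1/V_n)$. By the Efron--Stein inequality this average has variance $O(1/V_n)$.

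So, given the sample, the law of $\mu_n$ converges in probability to the Poisson law, and the second moment of $\mu_n(\chi)$ is bounded in probability. Suppose that the convergence of the costs, or of the conditional laws of the minimizers, failed with probability at least $\delta$ along a subsequence. Then we could select deterministic samples for which it fails while the hypotheses of Theorem~\ref{thm:stab} hold. This is a contradiction.
\end{proof}

We close by showing that equivariance cannot be dropped on non-amenable spaces. In \cite{Hu} a \emph{semicoupling} has first marginal at most $\lambda$ and second marginal $\mu$. Without equivariance, its mean cost is the supremum of $m(B)^{-1}\EE\int_{M\times B}c\,dq$ over finite unions $B$ of translates of a fundamental region. It is \emph{asymptotically optimal} if this equals the optimal equivariant cost. Section~2 of \cite{Hu} asks whether dropping equivariance can lower the infimum, conjecturing no answer but proving equality under the F{\o}lner condition. Section~4 asks whether local and asymptotic optimality together imply uniqueness.

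\begin{example}[hyperbolic space]\label{ex}
Let $M=\mathbb H^n$, let $G$ be a torsion-free cocompact lattice, and let $\mu=m$. Let $\lambda=(m+\nu)/2$, where $\nu$ spreads mass $1/\beta$ uniformly over the unit ball around each point of a Poisson process of intensity $\beta m$. By Proposition~\ref{prop:tail} the optimal equivariant cost $\CC(q_0)$ is finite. Every equivariant coupling moves mean mass at least $\frac12-\beta\,m(B(o,R+1))$ farther than $R$. So for small $\beta$ we have $\CC(q_0)>\vartheta(t_0)$, where $t_0=\frac{\log2}{n-1}$.

In the upper half-space model put $T_t(z,h)=(z,e^th)$. This map moves every point by $t$, and $(T_t)_*m=e^{(n-1)t}m$. For $t\ge t_0$, the measure $(id,T_t)_*(e^{-(n-1)t}m)$ is therefore a semicoupling of $\lambda$ and $\mu$ with mean cost $\vartheta(t)$. It is monotone by Jensen's inequality, because the $1$-Lipschitz function $\log h$ increases by exactly $t$ under $T_t$.

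Taking $t=t_0$ gives a semicoupling that is strictly cheaper than every equivariant one. Taking $t$ with $\vartheta(t)=\CC(q_0)$ gives a locally and asymptotically optimal semicoupling, and a different one for each choice of the point at infinity.
\end{example}

\end{document}
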